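\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Balancing a single neck]{Helicoidal minimal surfaces of prescribed genus: balancing a single neck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\em Abstract: Hoffman, Traizet and White obtained helicoids of every genus in $\R^3$ as limits of minimal surfaces in $\Sph^2\times\R$. We give a short proof of their theorem that the limits have the prescribed genus. It uses one asymptotic estimate and one residue.}

\bigskip

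\section{Introduction}
The subject of this paper is the following result.

\begin{theorem}[Hoffman, Traizet, White]\label{thm-existence}
Every positive integer $g$ is the genus of a complete, properly embedded minimal surface in $\R^3$ that is asymptotic to the helicoid.
\end{theorem}

It was proved in two papers, \cite{partI} and \cite{partII}, later published together as \cite{acta}. (Numbered references are to the separate versions.) The first paper constructs, for every radius $R$, two helicoidal minimal surfaces $M_+(R)$ and $M_-(R)$ of genus $2g$ in $\Sph^2(R)\times\R$. It also shows that they have limits as $R\to\infty$. Below, $Y$ is the second coordinate axis of $\R^3$.

\begin{theorem}[{\cite[Theorem 2]{partI}}]\label{thm-limit}
Fix a sign $s$ and radii $R_n\to\infty$. Along a subsequence, $M_s(R_n)$ converges smoothly on compact sets to a complete, properly embedded minimal surface $M_s\subset\R^3$ asymptotic to the helicoid. The genus $g'$ of $M_s$ is at most $g$. It is even if $s=+$ and odd if $s=-$. The surface $M_s$ meets $Y$ in exactly $2g'+1$ points.
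\end{theorem}

This does not prevent most of the handles from escaping to infinity. The main theorem of \cite{partII}, which implies Theorem \ref{thm-existence}, rules that out.

\begin{theorem}\label{thm-main}
In Theorem \ref{thm-limit}, $g'\geq g-1$. Hence, by parity, $M_+$ has genus $g$ when $g$ is even and $M_-$ has genus $g$ when $g$ is odd.
\end{theorem}

We give a simpler proof of Theorem \ref{thm-main}. Our starting point is the same as that of \cite{partII}, namely the results of \cite{partI} quoted in Theorem \ref{thm-limit} and Propositions \ref{prop-symmetry} and \ref{prop-setup}. Nothing proved in \cite{partII} is assumed.

\subsection{Earlier work}
A genus-one helicoid was found by Hoffman, Karcher and Wei \cite{HKW}, and embedded ones were shown to exist in \cite{WHW} and \cite{HW}. For higher genus, the only proof we know of is the one just described.

In that proof the escaping handles are small catenoidal necks. They may collide, and a neck in a cluster is not known to be as large as its neighbors \cite[Remark 8]{partII}. So \cite{partII} works with clusters, in four separate cases, each with its own limit problem. Three cases are settled by force computations and the fourth by Alexandrov reflection. The supporting tools include a height estimate, a choice of good circles and a Laurent expansion for non-holomorphic functions.

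The new point here is that a single expansion holds at all scales down to that of the necks (Proposition \ref{prop-expansion}), and that it forces the necks in a cluster to have comparable sizes (Proposition \ref{prop-size}). We can then compute the force on one neck, however close the others are. The four limit problems and the tools just listed, including Alexandrov reflection, are no longer needed.

We keep from \cite{partII} the idea of balancing forces, which goes back to Traizet \cite{traizet1,traizet2}. The choice of Killing field, the normalization, the comparison with Green functions and the expression for the force are also from \cite{partII}. So are Lemma \ref{lem-flux} and the two standard facts in the appendix, which we prove again. The weighted blow-up in Lemma \ref{lem-blowup} is a familiar device from gluing theory; see for instance \cite{PR}.

\section{Preliminaries}
\subsection{Symmetries}
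Let $X$ and $Y$ be great circles in $\Sph^2(R)\times\{0\}$ that cross orthogonally at $O$ and $O^*$. These points cut them into halves $X^\pm$ and $Y^\pm$. Let $Z$ and $Z^*$ be the vertical lines through $O$ and $O^*$. Write $t$ for the height and $\theta$ for the angle about $Z$, with $\theta=0$ on $X^+$ and $\theta=\pi/2$ on $Y^+$. The helicoid $H$ is the union of $Z$, $Z^*$ and the set $\{t\equiv\theta \bmod \pi\}$. The half-turns about $X$ and $Y$ are $\rho_X$ and $\rho_Y$. The reflection in the vertical cylinder equidistant from $Z$ and $Z^*$ is $\mu_E$.

\begin{proposition}[{\cite[Theorem 1]{partI}}]\label{prop-symmetry}
The surface $M_s(R)$ is properly embedded and invariant under $\rho_X$, $\rho_Y$ and $\mu_E$. It crosses $Y$ orthogonally, in exactly $4g+2$ points. The map $\rho_Y$ preserves its orientation and acts as $-1$ on $H_1(M_s(R),\Z)$.
\end{proposition}

\subsection{Setup}
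Take a convergent sequence as in Theorem \ref{thm-limit} and put $N=g-g'$. We must show that $N\leq 1$, so we may assume $N\geq1$. We usually omit the index $n$, and we pass to subsequences freely. Statements are meant for large $n$, constants $C$ do not depend on $n$, and $\alpha\ll\beta$ means $\alpha/\beta\to0$.

Of the $4g+2$ points of $M_s(R_n)\cap Y$, exactly $2g'+1$ remain within bounded distance of $O$, and by symmetry as many remain near $O^*$. The other $4N$ move infinitely far from both, and $2N$ of them lie on $Y^+$. Group these into consecutive pairs, starting from $O$, and let $p_1,\dots,p_N$ be the midpoints of the pairs.

In Mercator coordinates $(\sigma,\theta)$, with $O$ at $\sigma=-\infty$, the sphere has metric $R^2(d\sigma^2+d\theta^2)/\cosh^2\sigma$. Let $\sigma=-a$ at $p_1$. By $\mu_E$-symmetry $\sigma=a$ at $p_N$, so $a\geq0$. The factor $R/\cosh\sigma$ is comparable to the distance to $\{O,O^*\}$, hence
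$$\tau:=\frac{\cosh a}{R}\to0 .$$
Dilate everything by $\tau$. Call the dilated surface $M$, and keep the names of the other objects. On the universal cover of the sphere minus $O$ and $O^*$ we use the coordinate
$$z=x+iy=(\sigma+a)+i(\theta-\pi/2).$$
The ambient metric is now $\lambda^2|dz|^2+dt^2$, where
\begin{equation}\label{eq-lambda}
\lambda=\frac{\cosh a}{\cosh(x-a)},\qquad |\nabla\log\lambda|\leq1,\qquad e^{-|x|}\leq\lambda\leq e^{|x|}.
\end{equation}
We have $\rho_Y(z,t)=(\overline z,-t)$, and the points $p_j$ have real coordinates
$$0=q_1<q_2<\dots<q_N=2a .$$
Let $r_j$ be half the spherical distance between the points of the $j$-th pair, after the dilation. Given $\Lambda>1$, intersect $M$ with the open solid vertical cylinder of radius $\Lambda r_j$ about $p_j$. The component containing the $j$-th pair is the {\em $j$-th neck}.

\begin{proposition}[{\cite[Theorem 16.9 and Corollary 16.13]{partI}}]\label{prop-setup}
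\leavevmode
\begin{enumerate}
\item[(i)] For each $j$ we have $r_j\ll\tau$, and $M$ dilated by $1/r_j$ about $p_j$ converges smoothly to the vertical catenoid whose waist is the unit circle.
\item[(ii)] For each $\varepsilon>0$ there is a $\Lambda$ for which the following holds when $n$ is large. Delete from $M$ the points at distance less than $\Lambda\tau$ from $Z\cup Z^*$, the $N$ necks, and their images under $\rho_X$. The rest has slope less than $\varepsilon$ and consists of two components, exchanged by $\rho_Y$. One meets $H$ only along an arc of $X^+$, and the other only along an arc of $X^-$. Each is a vertical graph over its projection to the half of $H\setminus(Z\cup Z^*)$ that it meets.
\end{enumerate}
\end{proposition}

\subsection{The physical picture}
As in \cite{partII}, it helps to regard the necks as particles on $Y^+$ whose masses are their radii. The particles attract one another, and each is pushed toward the equator $x=a$. If $N\geq2$, all the forces on the first particle point the same way, so it cannot be at rest. Our task is to show that the errors in this picture are smaller than that total force.

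\subsection{The domain $\Omega$ and the functions $f$ and $u$}
From now on gradients, Laplacians, lengths, disks $D(z,r)$ and circles $C(z,r)$ in the $z$-plane are Euclidean, and $\nu$ is the outer unit normal of a circle.

Apply Proposition \ref{prop-setup} with $\varepsilon=1$. The component that meets $X^+$ is the graph of a function
$$f=\tau\theta-u$$
on a closed region $\Omega$ of the $z$-plane. It satisfies $|\nabla f|\leq\lambda$ and the minimal surface equation
\begin{equation}\label{eq-mse}
\Div\frac{\nabla f}{W}=0,\qquad W=\sqrt{1+\lambda^{-2}|\nabla f|^2}.
\end{equation}
The sheets of $H$ are $\pi\tau$ apart, and the graph meets $H$ only where $\theta=0$. So $0<|u|<\pi\tau$ elsewhere. The two boundary curves of a neck are exchanged by $\rho_Y$, so each neck leaves one hole in $\Omega$. On the rim of the $j$-th hole, $f=O(r_j)=o(\tau)$. Since $|u|<\pi\tau$, this hole lies at $\theta=\pi/2$, that is, around $q_j$. On its rim $u$ is positive. Therefore
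\begin{equation}\label{eq-u}
u=0\ \text{ if }\theta=0,\qquad 0<u<\pi\tau\ \text{ if }\theta>0 .
\end{equation}
The $j$-th hole has radius $O(r_j)$, because $\lambda(q_j)\geq1$. The images of the necks under $\rho_X$ leave similar holes at $\theta=-\pi/2$. Apart from the holes, $\Omega$ contains all points where $\lambda\geq C\tau$.

Over $\Omega\cap\{0\leq\theta\leq\pi\}$, the other component contains the graph of $-f(\overline z)$. By \eqref{eq-u} this graph is below that of $f$ when $\theta=0$. By embeddedness it is below throughout. So near $q_j$ the graph of $f$ is modeled on the upper half of the catenoid, and the vertical flux $\int W^{-1}\partial_\nu f$ around the $j$-th hole is $2\pi r_j(1+o(1))$.

We may assume that each $q_j$ has a limit in $[0,\infty]$. Let $J$ be the set of indices for which it is finite, so that $1\in J$. Fix a rectangle
$$B=\{|x|\leq x_0,\ |y|\leq 1\},\qquad x_0\geq1,$$
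with these finite limits in its interior. On $B$, both $\lambda$ and $1/\lambda$ are bounded independently of $n$. Hence Proposition \ref{prop-setup}(i) gives
\begin{equation}\label{eq-separation}
|q_j-q_k|\gg r_k\qquad(k\in J,\ j\neq k).
\end{equation}
For any circle $\gamma\subset B\cap\Omega$ we have $\int_\gamma\partial_\nu\theta=0$, so \eqref{eq-mse} gives
\begin{equation}\label{eq-vertical}
\int_\gamma\partial_\nu u=-2\pi\sum_{q_j\text{ inside }\gamma}r_j(1+o(1))+O\Big(\int_\gamma|\nabla f|^3\Big).
\end{equation}

Finally, put
$$\eta=\tau^{1/6},\qquad L=\log\frac1\eta,\qquad \kappa=\frac{\tau}{L},\qquad \delta(z)=\min_{1\leq j\leq N}|z-q_j|,$$
$$Q=\{z:\ |x|\leq L,\ 0\leq\theta\leq L,\ \delta\geq\eta\}.$$
If $z\in Q$, then $\lambda(z)\geq\eta$, the disk $D(z,\eta/2)$ lies in $\Omega$, and the oscillation of $f$ on it is $O(\tau)$. The interior estimate of Proposition \ref{prop-interior} gives
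\begin{equation}\label{eq-laplacian}
|\Delta u|\leq C\tau^3\eta^{-6}=C\tau^2\quad\text{ in }Q.
\end{equation}

\subsection{Organization of the paper}
Section \ref{sec-force} begins with two propositions about $u$ and deduces Theorem \ref{thm-main} from them. Their proofs occupy the rest of that section. The appendix contains two general facts about minimal graphs.

\section{The force on the first neck}\label{sec-force}
Let
$$G(z)=\log\left|\frac{z+i\pi}{z}\right|.$$
For real $q$, the function $G(z-q)$ is the positive Green function of the half-plane $\{\theta>0\}$ with pole at $q$.

\begin{proposition}\label{prop-expansion}
Along a subsequence, the limits $c_j=\lim r_j/\kappa$ exist and are finite for $j\in J$, and there is a real constant $c_0$ such that the function
$$V(z)=c_0\theta+\sum_{j\in J}c_j\,G(z-q_j)$$
has the following property. For every $\varepsilon>0$ there is a $K\geq 1$ such that, for large $n$, the set $B\cap\{\delta\geq K\kappa\}$ lies in $\Omega$, and on this set
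\begin{equation}\label{eq-expansion}
|\nabla u-\kappa\nabla V|\leq\varepsilon\,\frac{\kappa}{\delta}.
\end{equation}
\end{proposition}

The poles of $V$ are the points $q_j$ themselves, not their limits, so $V$ depends on $n$ and distinguishes colliding necks. Note that $|\nabla V|\leq C/\delta$ on $B$.

\begin{proposition}\label{prop-size}
$c_j>0$ for every $j\in J$.
\end{proposition}

These are proved in Sections \ref{sec-expansion} and \ref{sec-size}.

Let $\chi$ be the Killing field that generates the rotations of the sphere sliding $Y$ along itself. In the stereographic coordinate $w=e^{z-a}$ it is a multiple of $1+w^2$. In the coordinate $z$ we may therefore take
$$\chi(z)=\frac{\cosh(z-a)}{\cosh a}=\cosh z-\tanh a\,\sinh z .$$
Its flux across a closed curve in $M$ is the integral of its conormal component.

\begin{lemma}\label{lem-flux}
The flux of $\chi$ across any closed curve in $M$ vanishes.
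\end{lemma}
\begin{proof}
Since $M$ is minimal, the flux is a homomorphism $H_1(M,\Z)\to\R$. It is invariant under $\rho_Y$, which preserves both $\chi$ and the orientation of $M$. But $\rho_Y$ acts as $-1$ on homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $N\geq2$. Let
$$d=\tfrac12\min\{q_2,1\},\qquad \gamma=C(0,d).$$
Then $\delta(z)=|z|$ on and inside $\gamma$. Also $d\gg\kappa$, by \eqref{eq-separation} and because $c_1>0$. By Proposition \ref{prop-expansion}, whenever $\kappa\ll\ell\leq d$ we have
\begin{equation}\label{eq-circle}
u_z=\kappa V_z+o(\kappa/\ell)=O(\kappa/\ell)\quad\text{ on }C(0,\ell).
\end{equation}
Lemma \ref{lem-flux} and the flux formula of Proposition \ref{prop-flux} give
$$\Im\int_\gamma f_z^2\,\chi\,dz=O\big(d(\tau+\kappa/d)^4\big)=o(\kappa^2/d),$$
since $\tau^2\ll\kappa\ll d$. Now
$$f_z^2=-\frac{\tau^2}{4}+i\tau u_z+u_z^2 .$$
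The first term contributes nothing, because $\chi$ is holomorphic.

For the second term, shrink $\gamma$ to $C(0,\ell)$, where $\ell=\min\{d,\eta\}$. If $\ell<d$, the annulus between the two circles lies in $Q$. So by Stokes' theorem and \eqref{eq-laplacian}, $\int u_z\chi\,dz$ changes by $O(\tau^2)$. On $C(0,\ell)$ we have $\Re\int u_z\,dz=\frac12\int du=0$, while $\chi=1+O(\ell)$ and $u_z=O(\kappa/\ell)$. Hence
$$\Im\int_\gamma i\tau u_z\,\chi\,dz=O(\tau^3+\tau\eta\kappa)=\kappa^2\,O(\tau L^2+\eta L)=o(\kappa^2).$$

Only $u_z^2$ remains, and \eqref{eq-circle} yields
\begin{equation}\label{eq-balance}
d\,\Im\int_\gamma V_z^2\,\chi\,dz\to0 .
\end{equation}
Write $2V_z=-c_1/z+h(z)$, where
$$h(z)=-ic_0+\frac{c_1}{z+i\pi}+\sum_{j\in J,\ j\geq2}c_j\left(\frac1{z-q_j+i\pi}-\frac1{z-q_j}\right)$$
is holomorphic on and inside $\gamma$. The residue of $4V_z^2\chi$ at $0$ is $-c_1^2\tanh a-2c_1h(0)$. Its real part is $-F$, where
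$$F=c_1^2\tanh a+\sum_{j\in J,\ j\geq2}\frac{2\pi^2c_1c_j}{q_j(q_j^2+\pi^2)} .$$
Thus \eqref{eq-balance} says that $d\cdot F\to0$. Every term of $F$ is positive. If $q_2\to0$, then $d$ times the term $j=2$ tends to $c_1c_2>0$. Otherwise $d$ and $a\geq q_2/2$ stay away from $0$, and so does $d\,c_1^2\tanh a$. This contradiction shows that $N\leq1$.
\end{proof}

\subsection{A barrier}
\begin{lemma}\label{lem-barrier}
In $Q$ we have
$$0\leq u\leq\Phi:=\pi\kappa\Big(3\theta+\frac{x^2-2\theta^2}{L}+\sum_{j=1}^NG(z-q_j)\Big).$$
\end{lemma}
\begin{proof}
Since $\Delta\Phi=-2\pi\kappa/L$ and $\tau^2\ll\kappa/L$, the function $u-\Phi$ is subharmonic in $Q$ by \eqref{eq-laplacian}. For $0\leq\theta\leq L$,
$$\Phi\geq\pi\kappa\Big(\theta+\frac{x^2}{L}+\sum_{j=1}^NG(z-q_j)\Big),$$
and every term on the right is nonnegative. Where $\theta=0$, this gives $\Phi\geq0=u$. On the rest of $\partial Q$ we have $\theta=L$, or $|x|=L$, or $|z-q_j|=\eta$ for some $j$. There one of the terms in parentheses is at least $L$, so $\Phi\geq\pi\tau\geq u$ by \eqref{eq-u}. The maximum principle finishes the proof.
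\end{proof}

\subsection{Proof of Proposition \ref{prop-expansion}}\label{sec-expansion}
We first work away from the necks. Put $q_j^\infty=\lim q_j$ for $j\in J$. On compact subsets of the half-plane $\{\theta>0\}$ punctured at these points, $u/\kappa$ is bounded by Lemma \ref{lem-barrier}, and its Laplacian tends to $0$ by \eqref{eq-laplacian}. So a subsequence converges locally in $C^1$ to a harmonic function $U$ with
$$0\leq U\leq\pi\Big(3\theta+\sum_{j\in J}G(z-q_j^\infty)\Big).$$
By B\^ocher's theorem \cite[Theorem 3.9]{ABR}, for each puncture $q$ there is a constant $c$ such that $U+c\log|z-q|$ is harmonic near $q$. Apply \eqref{eq-vertical} to a small fixed circle about $q$. The last term is $O(\tau^3)=o(\kappa)$, so the sum of the $r_j/\kappa$ with $q_j^\infty=q$ tends to $c$. Along a subsequence these ratios therefore have finite limits $c_j\geq0$, whose sum is $c$.

It follows that $U-\sum_{j\in J}c_jG(z-q_j^\infty)$ is harmonic in the whole half-plane. It vanishes on the boundary and is $O(1+\theta)$. By reflection and Liouville's theorem it equals $c_0\theta$ for some $c_0$. This defines $V$ and shows that
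\begin{equation}\label{eq-unit}
u/\kappa-V\to0\quad\text{ in $C^1$ on }B\cap\{\delta\geq\delta_0\},\text{ for every fixed }\delta_0>0 .
\end{equation}

One blow-up handles all the smaller scales. Let
$$m=\max\Big\{\kappa,\ \max_{B\cap\Omega}\delta\,|\nabla u|\Big\}.$$

\begin{lemma}\label{lem-blowup}
Suppose that, along some subsequence, $z_n\in B$ and $\ell=\delta(z_n)$ satisfy $m\ll\ell\ll1$. Then $\ell\,|\nabla u-\kappa\nabla V|(z_n)=o(m)$.
\end{lemma}
\begin{proof}
Put
$$v(\zeta)=\frac1m(u-\kappa V)(z_n+\ell\zeta).$$
We must show that $\nabla v(0)\to0$, and it is enough to do so along a further subsequence. We may assume that the points $(q_j-z_n)/\ell$ converge in $\C\cup\{\infty\}$. Their finite limits form a nonempty set $P$ at distance $1$ from $0$. In the $\zeta$-plane, the rectangle $B$ expands to fill $\C$. The holes in $B$ shrink to points, since $r_j=O(\kappa)\ll\ell$ for $j\in J$.

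On a compact subset of $\C\setminus P$, the definition of $m$ gives, for large $n$,
$$|\nabla v(\zeta)|\leq\frac{C}{\dist(\zeta,P)},$$
where $C$ does not depend on the subset. At the corresponding points $z$ we have $|\nabla f|=O(\omega)$, where $\omega=\tau+m/\ell$. Observe that
$$\frac{\ell\omega^3}{m}\leq4\Big(\frac{\tau^3}{\kappa}+\frac{m^2}{\ell^2}\Big)\to0 .$$
This has two consequences. First, Proposition \ref{prop-interior}, applied on disks of radius comparable to $\ell$, gives $\Delta u=O(\omega^3/\ell)$. Hence $\Delta v=O(\ell\omega^3/m)\to0$. Second, on a small fixed circle about a point of $P$, equation \eqref{eq-vertical} gives
$$\int\partial_\nu v=\frac{2\pi}{m}\sum_j\big(\kappa c_j-r_j(1+o(1))\big)+O\Big(\frac{\ell\omega^3}{m}\Big)\to0,$$
where the sum is over the enclosed holes.

So along a subsequence $v_\zeta$ converges locally uniformly to a holomorphic function on $\C\setminus P$ that is bounded by $C/\dist(\zeta,P)$. This function has at most simple poles, and it vanishes at infinity. Its residues are zero, because $\int2v_\zeta\,d\zeta=i\int\partial_\nu v$ on any circle. Hence it vanishes identically.
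\end{proof}

We claim that $m=O(\kappa)$. If not, then along a subsequence $m\gg\kappa$, and $m=\ell\,|\nabla u(z_n)|$ for some $z_n\in B\cap\Omega$, with $\ell=\delta(z_n)$. By \eqref{eq-unit}, $\ell\to0$. Since $|\nabla u|\leq\tau+\lambda\leq C$ on $B\cap\Omega$, we have $\ell\geq m/C\gg\kappa$. Thus $\ell\gg r_j$ for all $j\in J$, and Proposition \ref{prop-setup}(ii) shows that $\nabla f(z_n)\to0$. Therefore $m/\ell=|\nabla u(z_n)|\to0$, and Lemma \ref{lem-blowup} applies. It gives
$$m\leq\ell\kappa\,|\nabla V(z_n)|+o(m)=O(\kappa)+o(m),$$
which is absurd. This proves the claim.

The holes in $B$ have radius $O(\kappa)$, so $B\cap\{\delta\geq K\kappa\}\subset\Omega$ when $K$ is large. Suppose that, for some $\varepsilon$, no $K$ gives \eqref{eq-expansion}. Then along a subsequence \eqref{eq-expansion} fails at points $z_n\in B$ with $\delta(z_n)\gg\kappa$. By \eqref{eq-unit}, $\delta(z_n)\to0$. As $m=O(\kappa)$, this contradicts Lemma \ref{lem-blowup}. \qed

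\subsection{Proof of Proposition \ref{prop-size}}\label{sec-size}
All the necks lie at height $0$, so $u$ is close to $\pi\tau/2$ on each of them. We compare the amounts by which $u$ drops as one moves away from different necks. For $j\in J$ and any sequence $\ell$ with $\kappa\ll\ell\leq1$, we claim that
\begin{equation}\label{eq-drop}
A_j:=\frac{\pi\tau/2-u(q_j+i\ell)}{\kappa}
=\sum_{k\in J}c_k\log\frac{|q_j-q_k+i\ell|}{|q_j-q_k+i\kappa|}+o\Big(\log\frac\ell\kappa\Big).
\end{equation}

To prove this, fix $\varepsilon>0$ and take $K$ from Proposition \ref{prop-expansion}. On the segment from $q_j$ to $q_j+i\ell$ we have $\delta=y$. By \eqref{eq-separation}, the segment meets no hole except the $j$-th. Where it leaves that hole, $f=O(r_j)=O(\kappa)$, and from there on $|\nabla f|\leq C$. Hence $u(q_j+iK\kappa)=\pi\tau/2+O(K\kappa)$. Integrating \eqref{eq-expansion} along the rest of the segment, we get
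$$\big|A_j-V(q_j+iK\kappa)+V(q_j+i\ell)\big|\leq CK+\varepsilon\log\frac\ell\kappa .$$
On $B$, the function $V$ differs from $-\sum_{k\in J}c_k\log|z-q_k|$ by a bounded amount. Replacing $K\kappa$ by $\kappa$ changes each of these logarithms by at most $\log K$. Since $\log(\ell/\kappa)\to\infty$ and $\varepsilon$ is arbitrary, \eqref{eq-drop} follows.

Now suppose that $c_j=0$ for some $j\in J$, and choose
$$\ell=\min\big(\{1\}\cup\{|q_j-q_k|:\ k\in J,\ c_k>0\}\big).$$
By \eqref{eq-separation}, $\ell\gg\kappa$. In \eqref{eq-drop}, every logarithm with a nonzero coefficient lies between $0$ and $\log\sqrt2$. Therefore
\begin{equation}\label{eq-small}
A_j=o\big(\log(\ell/\kappa)\big).
\end{equation}
If $\ell=1$ along a subsequence, then $A_j=\pi L/2+O(1)$ by Lemma \ref{lem-barrier}. This contradicts \eqref{eq-small}, because $\log(1/\kappa)=6L+\log L$.

So we may assume that $\ell=|q_j-q_k|$ for a fixed $k$ with $c_k>0$. Apply \eqref{eq-drop} to the index $k$, with the same $\ell$. All terms of the sum are nonnegative, so
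$$A_k\geq(c_k-o(1))\log(\ell/\kappa).$$
The segment from $q_j+i\ell$ to $q_k+i\ell$ has length $\ell$, and on it $|\nabla u|\leq C\kappa/\ell$ by \eqref{eq-expansion}. Hence $A_j=A_k+O(1)$, which again contradicts \eqref{eq-small}. \qed

\appendix
\section{Auxiliary results}
Throughout, $\lambda$ is given by \eqref{eq-lambda}, and $f$ is a solution of \eqref{eq-mse} with $|\nabla f|\leq\lambda$.

\subsection{Interior Laplacian estimate}
\begin{proposition}\label{prop-interior}
Suppose that $f$ is defined on $D(z,r)$, with $r\leq1$, and has oscillation at most $b$ there. Then, for an absolute constant $C$,
$$|\Delta f(z)|\leq\frac{C\,b^3}{\lambda(z)^2\,r^4}.$$
\end{proposition}
\begin{proof}
Expanded, equation \eqref{eq-mse} reads
\begin{equation}\label{eq-expanded}
\lambda^2W^2\Delta f=\nabla^2f(\nabla f,\nabla f)-|\nabla f|^2\langle\nabla f,\nabla\log\lambda\rangle .
\end{equation}
The function $\varphi(\zeta)=(f(z+r\zeta)-f(z))/(r\lambda(z))$ solves the same equation on the unit disk, with conformal factor $\lambda(z+r\zeta)/\lambda(z)$. The logarithm of this factor and each of its derivatives have absolute bounds, and so does $\nabla\varphi$. The H\"older estimate for gradients \cite[Theorem 13.1]{GT} then bounds $\nabla\varphi$ in $C^\alpha(D(0,\frac12))$ for some $\alpha>0$. We can thus view \eqref{eq-expanded} as a linear homogeneous equation for $\varphi$, uniformly elliptic and with coefficients bounded in $C^\alpha$. The Schauder estimate \cite[Theorem 6.2]{GT} gives $|\nabla\varphi(0)|+|\nabla^2\varphi(0)|\leq C\sup|\varphi|$. In other words, $|\nabla f(z)|\leq Cb/r$ and $|\nabla^2f(z)|\leq Cb/r^2$. Substitute these in \eqref{eq-expanded}.
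\end{proof}

\subsection{Flux}
\begin{proposition}\label{prop-flux}
Suppose that $f$ is defined near a circle $\gamma\subset B$. The flux of $\chi$ across the graph of $f$ over $\gamma$ is
$$-2\Im\int_\gamma f_z^2\,\chi\,dz+O\Big(\int_\gamma|\nabla f|^4\Big).$$
\end{proposition}
\begin{proof}
The metric of the graph is $\lambda^2I+\nabla f\otimes\nabla f$. Its area density is $\lambda^2W$, and its inverse is $\lambda^{-2}(I-\lambda^{-2}W^{-2}\nabla f\otimes\nabla f)$. So the flux equals
$$\int_\gamma\Big(\lambda^2W\langle\chi,\nu\rangle-\frac{\langle\nabla f,\chi\rangle\langle\nabla f,\nu\rangle}{W}\Big),$$
with Euclidean inner products. We have $\lambda^2W=\lambda^2+\frac12|\nabla f|^2+O(|\nabla f|^4)$ and $1/W=1+O(|\nabla f|^2)$. The integral of $\lambda^2\langle\chi,\nu\rangle$ vanishes, because $\Div(\lambda^2\chi)=0$ for a Killing field. The quadratic terms are
$$\tfrac12|\nabla f|^2\langle\chi,\nu\rangle-\langle\nabla f,\chi\rangle\langle\nabla f,\nu\rangle=-2\Re(f_z^2\,\chi\,\nu).$$
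Since $dz=i\nu\,|dz|$ along $\gamma$, the formula follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey: Harmonic Function Theory. Springer (1992).
\bibitem{GT} D. Gilbarg, N. Trudinger: Elliptic Partial Differential Equations of Second Order, second edition. Springer (1983).
\bibitem{HKW} D. Hoffman, H. Karcher, F. Wei: Adding handles to the helicoid. Bull. Amer. Math. Soc. 29, 77--84 (1993).
\bibitem{partI} D. Hoffman, M. Traizet, B. White: Helicoidal minimal surfaces of prescribed genus, I. arXiv:1304.5861 (2013).
\bibitem{partII} D. Hoffman, M. Traizet, B. White: Helicoidal minimal surfaces of prescribed genus, II. arXiv:1304.6180 (2013).
\bibitem{acta} D. Hoffman, M. Traizet, B. White: Helicoidal minimal surfaces of prescribed genus. Acta Math. 216, 217--323 (2016).
\bibitem{HW} D. Hoffman, B. White: Genus-one helicoids from a variational point of view. Comment. Math. Helv. 83, 767--813 (2008).
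\bibitem{PR} F. Pacard, T. Rivi\`ere: Linear and Nonlinear Aspects of Vortices. Birkh\"auser (2000).
\bibitem{traizet1} M. Traizet: A balancing condition for weak limits of minimal surfaces. Comment. Math. Helv. 79, 798--825 (2004).
\bibitem{traizet2} M. Traizet: On minimal surfaces bounded by two convex curves in parallel planes. Comment. Math. Helv. 85, 39--71 (2010).
\bibitem{WHW} M. Weber, D. Hoffman, M. Wolf: An embedded genus-one helicoid. Ann. of Math. 169, 347--448 (2009).
\end{thebibliography}
\end{document}
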